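\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Br}{\mathit{Br}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Ind}{\operatorname{Ind}}

\title{Legendrian Braid Closures Are Determined by Their Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

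\begin{abstract}
Shende, Treumann and Zaslow showed that Legendrian isotopic links have equivalent categories of sheaves. We prove the converse for all closures of positive braids on the cylinder, over any field. Two such links are Legendrian isotopic if and only if their categories of microlocally pure sheaves are equivalent, compatibly with restriction to the end of the cylinder and with tensoring by local systems. This happens exactly when the braid words are related by braid relations and cyclic rotations.

In particular the category, which was known to determine the Khovanov--Rozansky homology, determines the conjugacy class of the braid. It also separates arbitrarily large families of smoothly isotopic knots. The proof treats an equivalence as a conjugacy between two shifts of finite type whose state space is the flag variety, and recovers a conjugating braid from a perverse $t$-structure.
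\end{abstract}

\maketitle

\section{Introduction}

One can ask of any invariant of Legendrian links how much it forgets. Shende, Treumann and Zaslow attached to a Legendrian link $\Lambda$ in the cosphere bundle of a surface $M$ the category of sheaves on $M$ with singular support in $\Lambda$. They deduced from \cite{GKS} that a Legendrian isotopy induces an equivalence of categories \cite[Theorem 1.1]{STZ}. When $M$ is a cylinder and $\Lambda$ is the closure of a positive braid, they extracted the colored Khovanov--Rozansky homology from the moduli of objects \cite[Theorem 1.6]{STZ}. In this paper we show that for these links the sheaves forget nothing.

Some restriction on the links is unavoidable, since a stabilized knot supports no sheaves besides local systems \cite[Proposition 1.3]{STZ}. Completeness is known for another family of Legendrians, the conormal tori of knots \cite{Sh,ENS}, where the proof reconstructs the knot group. It is also known for braids with free ends. There the moduli space of sheaves is a correspondence between two flag varieties, and its action on the derived category remembers the braid by the faithfulness theorem of Khovanov and Seidel \cite{KhS}. Closing the braid replaces this action by its trace. Much has since been learned about the cohomology of the trace \cite{GL,Tri}, but that cohomology depends only on the conjugacy class, and conjugate positive braids can have different Legendrian closures. Nor can one simply cut the closure open again, because an isotopy may create cusps and destroy the flag at the cut.

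Legendrian links in the solid torus have been studied through generating functions, contact homology and convex surfaces \cite{Tra,NT,DG,EV}, with classifications in particular cases such as helix links, cable links and two-strand braids. On the algebraic side, Chen and Suen \cite{CS} compare conjugacy with cyclic equivalence for positive braids on three strands. We know of no earlier Legendrian classification covering all positive braids in the solid torus.

Our argument borrows from symbolic dynamics. On the universal cover of the cylinder, a sheaf of rank one is a bi-infinite walk in the flag variety. An equivalence of categories turns one kind of walk into another by a rule with finite memory. Following Williams \cite{W}, we convert this rule into a shift equivalence, that is, a compatible pair of factorizations of powers of the two correspondences. The factors are varieties about which we know little except that they are smooth and affine over the flag variety. Artin's vanishing theorem makes this enough: each factor moves a certain $t$-structure exactly as some positive braid does. Here we use the relation between tilting and divisibility of braids, an idea we take from Brav and Thomas \cite{BT}.

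\subsection*{Results}

Let $k$ be a field and $M=S^1_x\times\bR_z$. The downward covectors $T^{\infty,-}M\subset T^\infty M$ form the standard contact solid torus $J^1S^1$. Drawing a positive braid $\beta$ around the cylinder gives the front of a Legendrian link $\beta^\circ\subset T^{\infty,-}M$, which we equip with the zero Maslov potential.

Let $\cC(\beta^\circ)$ be the category of complexes of sheaves of $k$-vector spaces that vanish for $z\ll0$, have singular support at infinity in $\beta^\circ$, and have microlocal monodromy concentrated in degree zero. It contains the categories $\cC_r(\beta^\circ)$ of \cite{STZ}; we allow any rank, finite or infinite, on each component. Its objects are ordinary sheaves. They can be tensored with local systems on $S^1$, and restriction to $z\gg0$ is a faithful functor
\[
\rho:\cC(\beta^\circ)\to\Loc(S^1).
\]

\begin{definition}
An \emph{equivalence over the circle} is an equivalence $\Phi:\cC(\beta^\circ)\to\cC(\beta'^\circ)$ with an isomorphism $\rho\Phi\cong\rho$, subject to two conditions. First, $\Phi$ and its inverse preserve short exact sequences. Second, for every object $E$ and local system $L$, the resulting isomorphism $\rho\Phi(E\otimes L)\cong\rho(\Phi(E)\otimes L)$ comes from an isomorphism $\Phi(E\otimes L)\cong\Phi(E)\otimes L$.
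\end{definition}

Suppose $\beta$ has $n$ strands. Let $Y(\beta)$ be the moduli scheme of sheaves of microlocal rank one on the universal cover of $M$, singular along the preimage of $\beta^\circ$, with stalk zero for $z\ll0$ and stalk identified with $k^n$ for $z\gg0$. It carries commuting actions of $\GL_n$ and of the deck transformation $\tau$.

Write $u\preccurlyeq\gamma$ if $u^{-1}\gamma$ is a positive braid. \emph{Cyclic equivalence} is the equivalence relation on positive braids generated by $ab\sim ba$ with $a$ and $b$ positive.

\begin{theorem}\label{thm:main}
Let $\beta$ and $\beta'$ be positive braids on $n$ and $n'$ strands. The following are equivalent.
\begin{enumerate}
\item $\beta^\circ$ and $\beta'^\circ$ are Legendrian isotopic in $T^{\infty,-}M$.
\item $\beta^\circ$ and $\beta'^\circ$ are Legendrian isotopic in $T^{\infty}M$.
\item $\cC(\beta^\circ)$ and $\cC(\beta'^\circ)$ are equivalent over the circle.
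\item $n=n'$, and there is an isomorphism $Y(\beta)\cong Y(\beta')$ commuting with $\GL_n$ and $\tau$.
\item $n=n'$, and there is a positive braid $u$ with $\beta u=u\beta'$ and $u\preccurlyeq\beta^N$ for some $N\geq1$.
\item $\beta$ and $\beta'$ are cyclically equivalent.
\end{enumerate}
\end{theorem}

The implication (2)$\Rightarrow$(3) is the invariance theorem of \cite{STZ}, with some compatibilities recorded. The new content is the passage from (3) back to (1). Along the way we learn that cusps never help: if two such fronts are Legendrian isotopic at all, they are isotopic through closed braids.

By (5), the category always determines the conjugacy class of $\beta$. For sufficiently twisted braids it carries no further information. Let $\Delta$ be the half twist.

\begin{corollary}\label{cor:twist}
If $\Delta\preccurlyeq\beta^m$ for some $m\geq1$, then $\cC(\beta^\circ)$ and $\cC(\beta'^\circ)$ are equivalent over the circle if and only if $\beta$ and $\beta'$ are conjugate.
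\end{corollary}

In general it carries much more than any smooth invariant can.

\begin{corollary}\label{cor:many}
For every $r$ there are $2^r$ positive braids whose closures are smoothly isotopic knots in the solid torus, with the same Thurston--Bennequin and rotation numbers, no two of which have categories equivalent over the circle.
\end{corollary}

The classification also passes to other surfaces.

\begin{corollary}\label{cor:surface}
Let $\Sigma$ be a connected oriented surface other than the torus, and embed $M$ in $\Sigma$ injectively on $\pi_1$. Then $\beta^\circ$ and $\beta'^\circ$ are Legendrian isotopic in $T^\infty\Sigma$ if and only if $\beta$ and $\beta'$ are cyclically equivalent.
\end{corollary}

Two questions remain beyond our method. Some reference to the circle is necessary in (3), by Remark \ref{rem:bare}, but we do not know whether $\rho$ alone suffices, or whether objects of finite rank suffice. We also do not prove completeness for rainbow closures in the plane, the other family studied in \cite{STZ}, where there is no cover to pass to.

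\section{Braid basics}

\subsection{Divisibility}

The positive braid monoid $\Br_n^+$ has generators $s_1,\dots,s_{n-1}$. It is cancellative, and any two elements have a greatest common divisor $a\wedge b$ for the order $\preccurlyeq$, with $ca\wedge cb=c(a\wedge b)$ \cite{G}. The next argument is of a kind familiar from the conjugacy problem \cite{EM}.

\begin{lemma}\label{lem:garside}
Let $\beta,\beta',u\in\Br_n^+$ satisfy $\beta u=u\beta'$ and $u\preccurlyeq\beta^N$. Then $\beta$ and $\beta'$ are cyclically equivalent.
\end{lemma}

\begin{proof}
We induct on the length of $u$, and may assume $u\neq1$. Put $u_j=u\wedge\beta^j$, so that $u_N=u$. Since $u\preccurlyeq\beta u$, we have
\[
u_{j+1}\preccurlyeq\beta u\wedge\beta^{j+1}=\beta u_j .
\]
Thus $u_j=1$ implies $u_{j+1}\preccurlyeq u\wedge\beta=u_1$. It follows that $a:=u_1$ is nontrivial. Write $\beta=ab$ and $u=av$. Then $(ba)v=v\beta'$ and $v\preccurlyeq b\beta^{N-1}\preccurlyeq(ba)^N$. By induction $ba$ is cyclically equivalent to $\beta'$.
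\end{proof}

\subsection{Configurations of flags}

By a \emph{flag} in a vector space $V$ we mean a chain $0=F_0\subseteq\dots\subseteq F_n=V$, with steps of any dimension. Two flags $F,F'$ are \emph{in position $s_i$} if $F_a=F'_a$ for $a\neq i$ and
\[
F_{i+1}/F_{i-1}=F_i/F_{i-1}\oplus F'_i/F_{i-1}.
\]
Choose a word $\beta=s_{i_1}\cdots s_{i_w}$ and extend the sequence $i_j$ periodically. A \emph{$\beta$-configuration} in $V$ is a sequence of flags $F=(F^j)_{j\in\bZ}$ with $F^{j-1},F^j$ in position $s_{i_j}$. (If $w=0$, the flags are all equal.) Its shift is $(\tau F)^j=F^{j+w}$. A morphism of configurations is a linear map respecting every $F^j_a$, and a sequence of morphisms is exact if it is exact on every $F_a^j$.

The description of sheaves along a braid in \cite[Theorem 3.12, Propositions 6.1 and 6.2]{STZ} makes no use of finite dimensionality. Applied on the universal cover, it identifies $\cC(\beta^\circ)$ with the category of triples
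\[
(V,g,F),\qquad g\in\GL(V),\quad F\text{ a $\beta$-configuration in }V,\quad gF=\tau F .
\]
Here $V$ is the stalk at the top, and the $F^j_a$ are the stalks on the regions of the front. The functor $\rho$ forgets $F$. Tensoring with a local system $(W,h)$ gives $(V\otimes W,g\otimes h,F\otimes W)$.

\subsection{Correspondences}

Let $G=\GL_n$ and let $\cB=G/B$ be the variety of complete flags. A \emph{correspondence} is a $G$-variety $Z$ with equivariant maps $p,q:Z\to\cB$. We compose correspondences by
\[
Z*Z'=\{(z,z')\mid q(z)=p(z')\}.
\]
For a positive braid $\gamma$, the open Bott--Samelson variety $O(\gamma)$ consists of chains of complete flags in the positions prescribed by a word for $\gamma$. The first and last flags make it a correspondence, which is independent of the word \cite{D}. We have $O(\gamma\delta)=O(\gamma)*O(\delta)$, and both $p$ and $q$ are iterated affine line bundles.

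For an interval $I\subseteq\bZ$, let $Y_I$ be the scheme of sequences $(y_j)_{j\in I}$ in $O(\beta)$ with $q(y_j)=p(y_{j+1})$. For infinite $I$ this is an inverse limit. These schemes are integral and separated, and the restriction maps between them are affine and faithfully flat. We have $Y(\beta)=Y_\bZ$; its points over a $k$-algebra $R$ are the $\beta$-configurations of complete flags of subbundles in $R^n$. Primes will denote the same constructions for $\beta'$.

\section{Invariance}

We check that the equivalence of \cite[Theorem 4.1]{STZ} has the properties we need.

\begin{proposition}\label{prop:inv}
A Legendrian isotopy from $\beta^\circ$ to $\beta'^\circ$ in $T^\infty M$ induces an equivalence over the circle.
\end{proposition}

\begin{proof}
Extend the isotopy $\Lambda_t$ to a compactly supported contact isotopy, parametrized by an open interval $I\supset[0,1]$. Let $\Lambda_I\subset T^\infty(M\times I)$ be its Legendrian movie. By \cite[Proposition 3.12]{GKS}, restriction to $M\times\{t\}$ is an equivalence from the locally bounded derived category of sheaves with singular support in $\Lambda_I$ to the corresponding category for $\Lambda_t$. No finiteness of stalks is required. Comparing $t=0$ and $t=1$ gives a triangulated equivalence $\Phi$.

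Both restrictions commute with tensoring by local systems on $M$. The sheaves on $M\times I$ are locally constant for $|z|\gg0$. Hence $\Phi$ commutes with restriction to either end of the cylinder, compatibly with tensor products.

Along a connected component of $\Lambda_I$ the microlocal stalk is constant, up to shifts that do not depend on the sheaf \cite[\S7.5]{KS}. So $\Phi$ shifts the microlocal stalks on a component $c$ of $\beta^\circ$ by an integer $m_c$. There is a nonzero $E\in\cC(\beta^\circ)$ singular only along $c$: take $V$ with basis the lifted strands of $c$, and filter it by height. The top stalk of $\Phi(E)$ is still $V$, in degree zero. It is also an iterated extension of microlocal stalks of $\Phi(E)$, each shifted by $m_c$. Therefore $m_c=0$.

Thus $\Phi$ carries $\cC(\beta^\circ)$ onto $\cC(\beta'^\circ)$. Short exact sequences in these categories are distinguished triangles, so they are preserved in both directions.
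\end{proof}

\section{Periodic moduli}

In this section we pass from an equivalence of categories to an isomorphism of the schemes $Y$, and from there to relations among correspondences of finite type.

\subsection{From the category to the moduli space}

Let $\Phi$ be an equivalence over the circle. Transporting flags along $\rho\Phi\cong\rho$, we may assume that $\Phi$ leaves $(V,g)$ unchanged and is the identity on the underlying linear maps. Then $\Phi(E\otimes L)=\Phi(E)\otimes L$.

\begin{lemma}\label{lem:unroll}
For each vector space $V$, the functor $\Phi$ induces a bijection from $\beta$-configurations in $V$ to $\beta'$-configurations in $V$, commuting with $\tau$. These bijections and their inverses preserve morphisms, short exact sequences and direct sums.
\end{lemma}

\begin{proof}
For a configuration $F$ in $V$, let $\Ind F\in\cC(\beta^\circ)$ have underlying local system $(V[t^{\pm1}],t)$ and flags
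\[
(\Ind F)^j=\bigoplus_{a\in\bZ}F^{j-aw}\,t^a .
\]
An object $E$ with this local system is of the form $\Ind F$, for a unique $F$, exactly when all its subspaces are graded. Let $L=(k[t^{\pm1}],t)$. The subspaces are graded exactly when
\[
vt^a\longmapsto vt^a\otimes t^a
\]
is a morphism $E\to E\otimes L$. This condition is preserved by $\Phi$ and its inverse. We may therefore define $\Phi(F)$ by $\Phi(\Ind F)=\Ind\Phi(F)$.

The functor $\Ind$ preserves and detects morphisms and exact sequences. The configuration $\tau F$ is the unique one for which multiplication by $t$ is an isomorphism $\Ind F\to\Ind\tau F$, so $\Phi$ commutes with $\tau$. Finally, direct sums are the coproducts in the category of configurations, and so are preserved by an equivalence.
\end{proof}

\begin{remark}
If $\lambda\in k^\times$ has infinite order, a subspace of $V[t^{\pm1}]$ is graded as soon as it is stable under $vt^a\mapsto\lambda^avt^a$. For such fields it is enough that $\Phi$ commute with tensoring by the single rank one local system of monodromy $\lambda$.
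\end{remark}

\begin{proposition}\label{prop:moduli}
We have $n=n'$, and $\Phi$ induces an isomorphism $Y(\beta)\to Y(\beta')$ commuting with $G$ and $\tau$.
\end{proposition}

\begin{proof}
There are $n$ configurations in the one-dimensional space $k$, one for each lifted strand. Hence $n=n'$. The direct sum of all $n$ of them is a point $y_\circ\in Y(\beta)(k)$, and $\Phi(y_\circ)$ again consists of complete flags.

Let $R$ be a $k$-algebra which is a domain, and let $y\in Y(\beta)(R)$. For an $R$-module $A$ we get a configuration $y\otimes_RA$ in $A^n$. Fix one step of one flag, and let $Q(A)\subseteq A^n$ be the corresponding subspace of $\Phi(y\otimes_RA)$. By Lemma \ref{lem:unroll}, the functor $Q$ is $R$-linear, exact and commutes with direct sums. A free presentation of $A$ then shows that
\begin{equation}\label{eq:base}
Q(A)=Q(R)\otimes_RA .
\end{equation}
In particular $Q(R)\to R^n$ remains injective after every tensor product, so its cokernel is flat. A finitely generated flat module over a domain is projective. Thus $\Phi(y)$ is a configuration of subbundles of $R^n$, and by \eqref{eq:base} its formation commutes with base change.

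Apply this to the affine open subsets of $Y(\beta)$. The ranks of the resulting subbundles are constant, and evaluation at $y_\circ$ shows that the flags are complete. We obtain a morphism $Y(\beta)\to Y(\beta')$ commuting with $\tau$. Any $g\in G(R)$ is an isomorphism of configurations $y\to gy$, so $\Phi(gy)=g\Phi(y)$. As $G\times Y(\beta)$ is integral, this proves equivariance. The inverse equivalence supplies the inverse morphism.
\end{proof}

\subsection{Shift equivalence}

From now on we extend scalars so that $k$ is algebraically closed. Call a correspondence $Z$ \emph{positive} if it is smooth and irreducible and $p:Z\to\cB$ is affine. The following is a geometric form of Williams' theorem that conjugate shifts of finite type are shift equivalent \cite{W}.

\begin{proposition}\label{prop:shift}
Suppose $Y(\beta)\cong Y(\beta')$, compatibly with $G$ and $\tau$. Then there are positive correspondences $Z,Z'$, an integer $N\geq1$, and isomorphisms of correspondences
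\[
Z*Z'\cong O(\beta^N),\qquad Z'*Z\cong O(\beta'^N),\qquad O(\beta)*Z\cong Z*O(\beta').
\]
\end{proposition}

\begin{proof}
Write the isomorphism as $y\mapsto y'$. A morphism from $Y(\beta)$ to a variety factors through some $Y_I$ with $I$ finite \cite[\S8.13]{EGA}. Since the isomorphism commutes with $\tau$, there is an $m\geq1$ such that, for every $j$, the point $y'_j$ is a regular function of $y_{j-m},\dots,y_{j+m}$, and likewise with $y$ and $y'$ exchanged.

\emph{Construction.} Let
\[
Z\subseteq Y_{[-3m,-m)}\times Y'_{[-2m,0)}
\]
be the scheme-theoretic image of $Y_{[-3m,m)}$. It is a correspondence through $p(y_{-3m})$ and $q(y'_{-1})$. Define $Z'$ in the same way with the two braids exchanged. Put $P=Y_{<-3m}$, which is faithfully flat over $\cB$ through its last flag. We claim that
\begin{equation}\label{eq:past}
Y'_{<0}\cong P\times_\cB Z .
\end{equation}

The $y_j$ with $j<-m$ are functions of the $y'_j$ with $j<0$. This gives a morphism
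\[
e:Y'_{<0}\longrightarrow Y_{<-m}\times Y'_{[-2m,0)}=P\times_\cB\bigl(Y_{[-3m,-m)}\times Y'_{[-2m,0)}\bigr).
\]
In turn, the $y'_j$ with $j<-2m$ are functions on $Y_{<-m}$. The closed immersion $Y'_{<0}\to Y'_{<-2m}\times Y'_{[-2m,0)}$ therefore factors through $e$, so $e$ is a closed immersion. Since $Y(\beta)\to Y'_{<0}$ is faithfully flat, the image of $e$ is the scheme-theoretic image of $Y(\beta)$, or equally of
\[
Y_{<m}=P\times_\cB Y_{[-3m,m)} .
\]
Scheme-theoretic images of quasi-compact morphisms commute with flat base change, and \eqref{eq:past} follows.

\emph{The products.} The analogue of \eqref{eq:past} for $Z'$, shifted by $3m$, reads $Y_{<3m}\cong Y'_{<0}\times_\cB Z'$. Here $Z'$ has coordinates $y'_{[0,2m)}$ and $y_{[m,3m)}$. These, like the coordinates of $Z$, are functions of $y_{[-3m,3m)}$. We obtain a morphism of correspondences
\[
O(\beta^{6m})=Y_{[-3m,3m)}\longrightarrow Z*Z' .
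\]
Its base change to $P$ is the isomorphism $Y_{<3m}\cong P\times_\cB Z\times_\cB Z'$. By faithful flatness it is itself an isomorphism. Symmetrically $Z'*Z\cong O(\beta'^{6m})$, and we take $N=6m$.

\emph{The intertwining relation.} The variety $Z*O(\beta')$ has coordinates $y_{[-3m,-m)}$ and $y'_{[-2m,0]}$. Compute $y_{-m}$ from $y'_{[-2m,0]}$ and then forget $y'_{-2m}$. After base change to $P$, this operation is the isomorphism
\[
P\times_\cB\bigl(Z*O(\beta')\bigr)\cong Y'_{<1}\cong P\times_\cB\bigl(O(\beta)*Z\bigr)
\]
given by \eqref{eq:past} and its shift by one. So it defines an isomorphism $Z*O(\beta')\to O(\beta)*Z$.

\emph{Positivity.} The affine morphism $Y'_{<0}\to Y'_{<-4m}$ factors through the separated scheme $P$. Hence $Y'_{<0}\to P$ is affine, and by \eqref{eq:past} and descent so is $p:Z\to\cB$. The variety $Z$ is irreducible by construction. Every $G$-variety over $\cB$ is Zariski locally trivial, so $Z*Z'\to Z$ is locally a product with nonempty fibre. Since $Z*Z'$ is smooth, so is $Z$. The same arguments apply to $Z'$.
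\end{proof}

\section{Recovering the braid}

We now let correspondences act on a triangulated category with $n$ simple objects, a form of the categorified Burau representation of \cite{KhS}. Our aim is to replace $Z$ by a positive braid.

\subsection{Perverse sheaves on the flag variety}

Fix a prime $\ell$ invertible in $k$. For $w$ in the symmetric group, let $L_w$ be the $\ell$-adic intersection complex of the Schubert variety $\overline{BwB}/B$. Let $\cH\subset D^b_c(\cB)$ be the triangulated subcategory they generate, with the perverse $t$-structure. Let $P_i$ be the minimal parabolic subgroup for $s_i$, and $\pi_i:\cB\to G/P_i$ the projection. Recall that $L_w$ is $P_i$-equivariant exactly when $s_iw<w$, and is pulled back along $\pi_i$ exactly when $ws_i<w$. Both properties pass to perverse subquotients \cite[\S4.2.6]{BBD}.

A positive correspondence defines a functor
\[
K_Z=p_!\,q^*[\dim Z-\dim\cB]:\cH\to\cH,
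\]
and $K_{Z*Z'}\cong K_ZK_{Z'}$ by base change. The map $q$ is locally trivial with smooth total space, hence smooth. The map $p$ is affine. By \cite[4.1.2 and \S4.2.4]{BBD},
\begin{equation}\label{eq:artin}
K_Z\,\cH^{\geq0}\subseteq\cH^{\geq0}.
\end{equation}
Write $T_\gamma=K_{O(\gamma)}$ and $T_i=T_{s_i}$. The functor $T_i$ is an equivalence, with inverse $p_*q^*[1]$ \cite[\S2.2]{BBM}. Since $O(s_i)$ is the complement of the diagonal in $\cB\times_{G/P_i}\cB$, there is a distinguished triangle
\begin{equation}\label{eq:triangle}
X\longrightarrow T_iX\longrightarrow \Theta_iX\xrightarrow{[1]},\qquad \Theta_i=\pi_i^*\pi_{i*}[1].
\end{equation}

Let $\cN\subset\cH$ consist of the complexes whose perverse cohomology involves only those $L_w$ with $s_jw<w$ for some $j\geq2$. The functors $K_Z$ and $T_i^{-1}$ preserve $P_j$-equivariance, so they preserve $\cN$ and act on
\[
\cD=\cH/\cN .
\]
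As always for a quotient defined by a Serre subcategory of the heart, $\cD$ inherits a bounded $t$-structure whose heart is the Serre quotient; see \cite[\S3]{CR}. Its simple objects $S_0,\dots,S_{n-1}$ are the images of $L_{c_0},\dots,L_{c_{n-1}}$, where $c_0=1$ and $c_i=s_1s_2\cdots s_i$.

\begin{lemma}\label{lem:action}
Let $1\leq i<n$ and $0\leq j<n$, with $j\neq i$.
\begin{enumerate}
\item For every $X\in\cD$ and $a\in\bZ$, the object $S_j$ has the same multiplicity in $H^a(X)$ and in $H^a(T_iX)$.
\item $T_iS_i\cong S_i[-1]$.
\item $T_iS_j\cong S_j$ if $|i-j|>1$. If $|i-j|=1$, there is an exact sequence $0\to S_j\to T_iS_j\to S_i\to0$ in the heart.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the $c_a$, only $c_i$ satisfies $c_as_i<c_a$. So the only simple object occurring in $\Theta_iX$ is $S_i$, and (1) follows from \eqref{eq:triangle}. Part (2) holds because $L_{c_i}$ is pulled back along $\pi_i$ and the fibres of $p$ are affine lines.

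For (3) we use the Kazhdan--Lusztig multiplication rule \cite{KL,Sp}. If $ws_i>w$, then
\[
\Theta_iL_w\cong L_{ws_i}\oplus\bigoplus_{y<w,\ ys_i<y}L_y^{\oplus\mu(y,w)} .
\]
The Schubert variety of $c_j$ is smooth. Hence, for $y<c_j$, the coefficient $\mu(y,c_j)$ is $1$ when the lengths differ by one and is $0$ otherwise. In $\cD$ we get $\Theta_iS_j=S_i$ if $i=j\pm1$ and $\Theta_iS_j=0$ otherwise. Now apply \eqref{eq:triangle}.
\end{proof}

\subsection{Tilting and divisibility}

Put $\cU=\cD^{\leq0}$, and write $\langle\,\cdot\,\rangle$ for closure under extensions. Then $\cU=\langle S_j[a]\mid a\geq0,\ 0\leq j<n\rangle$, so Lemma \ref{lem:action} gives
\begin{equation}\label{eq:tilt}
T_i\,\cU=\langle\,\cU,\,S_i[-1]\,\rangle .
\end{equation}
For the inclusion $\supseteq$, note that when $|i-j|=1$ the object $S_j$ is an extension of $T_iS_j$ by $S_i[-1]$.

For distinct $i,j\geq1$, let $\Delta_{ij}$ be $s_is_js_i$ if $|i-j|=1$ and $s_is_j$ otherwise.

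\begin{lemma}\label{lem:ranktwo}
We have $T_{\Delta_{ij}}\cU\subseteq\langle\,\cU,S_i[-1],S_j[-1]\,\rangle$.
\end{lemma}

\begin{proof}
By \eqref{eq:tilt}, $T_iT_j\,\cU=\langle\,\cU,S_i[-1],T_iS_j[-1]\,\rangle$, which lies in the right side by Lemma \ref{lem:action}(3). If $|i-j|=1$ we must also adjoin $X[-1]$, where $X=T_iT_jS_i$. This object is an extension of $T_iS_j$ by $S_i[-1]$. So its cohomology involves only $S_i$ and $S_j$, the latter only in degree zero. The braid relation gives
\[
T_jX\cong T_iT_jT_iS_i\cong X[-1].
\]
By Lemma \ref{lem:action}(1), the multiplicity of $S_i$ in $H^a(X)$ is then independent of $a$, and hence zero. Thus $X\in\langle S_j\rangle$.
\end{proof}

The next statement is the analogue in $\cD$ of the detection of Garside factors in \cite{BT}.

\begin{lemma}\label{lem:order}
For positive braids $u,\gamma$, we have $T_u\,\cU\subseteq T_\gamma\,\cU$ if and only if $u\preccurlyeq\gamma$.
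\end{lemma}

\begin{proof}
By \eqref{eq:tilt}, $\cU\subseteq T_\delta\,\cU$ for every positive $\delta$. This gives one direction. For the other we induct on the length of $\gamma$, and may assume $u=s_iu_1$. Then $S_i[-1]\in T_\gamma\,\cU$, so $\gamma\neq1$. Write $\gamma=s_j\gamma_1$.

If $j\neq i$, Lemma \ref{lem:ranktwo} gives $T_{\Delta_{ij}}\cU\subseteq T_\gamma\,\cU$. Applying $T_j^{-1}$ and the inductive hypothesis, we find $s_j^{-1}\Delta_{ij}\preccurlyeq\gamma_1$, whence $s_i\preccurlyeq\Delta_{ij}\preccurlyeq\gamma$. We may therefore choose $j=i$. Then $T_{u_1}\cU\subseteq T_{\gamma_1}\cU$, and $u_1\preccurlyeq\gamma_1$ by induction.
\end{proof}

\begin{lemma}\label{lem:interval}
Let $K$ be a triangulated autoequivalence of $\cD$ with $\cU\subseteq K\cU\subseteq T_\gamma\,\cU$, where $\gamma$ is positive. Then $K\cU=T_u\,\cU$ for a positive braid $u\preccurlyeq\gamma$.
\end{lemma}

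\begin{proof}
We induct on the length of $\gamma$. If $K\cU=\cU$, take $u=1$. Otherwise choose $X\in K\cU$ not in $\cU$. Since $K\cU$ is stable under $[1]$, we may assume that the top nonzero cohomology of $X$ is $H^1(X)$. Let $S_i$ be a simple quotient of it. The cone of $X\to S_i[-1]$ lies in $\cU$, and $K\cU$ is closed under extensions, so $S_i[-1]\in K\cU$.

By Lemma \ref{lem:action}(1), $S_0$ does not occur in positive degree in any object of $T_\gamma\,\cU$. Hence $i\geq1$, and \eqref{eq:tilt} gives $T_i\,\cU\subseteq K\cU\subseteq T_\gamma\,\cU$. By Lemma \ref{lem:order} we can write $\gamma=s_i\gamma_1$. Apply the inductive hypothesis to $T_i^{-1}K$ and $\gamma_1$.
\end{proof}

We must still exclude the possibility that $K$ differs from $T_u$ by a symmetry permuting the simple objects. Consider the class
\[
v=\sum_{i=0}^{n-1}(n-i)[S_i]\in K_0(\cD),
\]
and call a triangulated autoequivalence \emph{admissible} if it has $v$ as an eigenvector. Admissible autoequivalences form a group. Lemma \ref{lem:action} shows that every $T_i$ fixes $v$.

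If $K_Z$ is an equivalence, then it too is admissible. Indeed, up to a shift it is convolution with the $G$-equivariant complex $(p,q)_!\overline{\mathbb{Q}}_\ell$ on $\cB\times\cB$. This complex is an iterated extension of shifts of constant sheaves on $G$-orbits, extended by zero. Each orbit is $O(\gamma)$ for a reduced word $\gamma$. So $K_Z$ acts on $K_0(\cD)$ as an integer combination of the $T_\gamma$.

\begin{lemma}\label{lem:fix}
If $J$ is admissible and $J\cU=\cU$, then $JT_\delta\,\cU=T_\delta\,\cU$ for every positive braid $\delta$.
\end{lemma}

\begin{proof}
The functor $J$ preserves the $t$-structure, so it permutes the $S_i$. The coefficients of $v$ are positive and distinct, so the permutation is trivial. By \eqref{eq:tilt}, $JT_i\,\cU=T_i\,\cU$. Thus $T_i^{-1}JT_i$ satisfies the same hypotheses as $J$, and we conclude by induction on the length of $\delta$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}

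The implication (1)$\Rightarrow$(2) is clear. Propositions \ref{prop:inv} and \ref{prop:moduli} give (2)$\Rightarrow$(3) and (3)$\Rightarrow$(4), and Lemma \ref{lem:garside} gives (5)$\Rightarrow$(6). For (6)$\Rightarrow$(1), braid relations are realized by planar isotopies and third Reidemeister moves, and $ab\sim ba$ by rotating the cylinder.

It remains to prove (4)$\Rightarrow$(5). Take $Z$, $Z'$ and $N$ from Proposition \ref{prop:shift}, and put $K=K_Z$ and $K'=K_{Z'}$. On $\cD$ we have
\[
KK'\cong T_{\beta^N},\qquad K'K\cong T_{\beta'^N},\qquad T_\beta K\cong KT_{\beta'} .
\]
So $K$ and $K'$ are admissible autoequivalences. By \eqref{eq:artin} they carry $\cD^{\geq1}$ into itself. Taking left orthogonals gives $\cU\subseteq K\cU$ and $\cU\subseteq K'\cU$, and therefore
\[
\cU\subseteq K\cU\subseteq KK'\cU=T_{\beta^N}\cU .
\]
Lemma \ref{lem:interval} provides a positive braid $u\preccurlyeq\beta^N$ with $K\cU=T_u\,\cU$. Applying Lemma \ref{lem:fix} to $J=T_u^{-1}K$, we find
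\[
T_{\beta u}\,\cU=T_\beta K\cU=KT_{\beta'}\,\cU=T_uJT_{\beta'}\,\cU=T_{u\beta'}\,\cU .
\]
By Lemma \ref{lem:order}, each of $\beta u$ and $u\beta'$ divides the other. Hence $\beta u=u\beta'$. \qed

\section{Consequences and examples}

\subsection{Braids with a half twist}

\begin{proof}[Proof of Corollary \ref{cor:twist}]
One direction is Theorem \ref{thm:main}(5). Conversely, suppose $\beta u=u\beta'$ in the braid group. Multiplying by a power of the central element $\Delta^2$, we may take $u$ positive. Then $u\preccurlyeq\Delta^a$ for some $a$. Conjugation by $\Delta$ preserves positivity, so $\Delta\preccurlyeq\beta^m$ implies $\Delta^a\preccurlyeq\beta^{am}$. Thus condition (5) holds.
\end{proof}

\subsection{Smoothly isotopic knots}

Call a cyclic word in $s_1,s_2$ \emph{rigid} if every maximal run of a letter has length at least two. No braid relation applies to such a word, so it is cyclically equivalent only to its own rotations. For example, $s_1^3s_2^5$ and $s_1^5s_2^3$ are conjugate, since conjugation by $\Delta$ exchanges the generators, but they are not cyclically equivalent. Iterating this example gives large families.

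\begin{proof}[Proof of Corollary \ref{cor:many}]
Fix distinct odd integers $a_1,b_1,\dots,a_r,b_r\geq3$. For each $j$, choose $\gamma_j$ to be one of the two conjugate braids $s_1^{a_j}s_2^{b_j}$ and $s_1^{b_j}s_2^{a_j}$. Put $\beta_1=\gamma_1$. Obtain $\beta_{j+1}$ from $\beta_j$ by replacing each strand with three parallel strands, and then appending $\gamma_{j+1}$ on the lowest three.

The closure of $\beta=\beta_r$ is a knot. It is an iterated satellite with patterns $\gamma_j$, so its smooth type is independent of the $2^r$ choices. Its rotation number is zero, and its Thurston--Bennequin number is the number of crossings, which is also independent of the choices.

The braid $\beta^{3^r}$ is pure. Cyclic equivalence is preserved by taking powers and by deleting strands from a pure braid. Hence the set of cyclic equivalence classes of three-strand subbraids of $\beta^{3^r}$ is an invariant of the cyclic equivalence class of $\beta$.

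Given three strands, let $j$ be the first stage at which they do not all come from one strand of $\beta_j^{3^r}$. If they come from three different strands, their subbraid is a positive power of $\gamma_j$. This is a rigid word whose runs all have length at least three. Otherwise, somewhere one of the strands crosses the other two together at least three times in succession, and the word has a run of length exactly two. The invariant therefore records each choice of $\gamma_j$. Theorem \ref{thm:main} finishes the proof.
\end{proof}

\begin{remark}\label{rem:bare}
The reflection $x\mapsto-x$ identifies the abstract category of a braid with that of the same word read backwards. The rigid word $s_1^2s_2^3s_1^4s_2^5$ is not a rotation of its reverse. So the category with no reference to the circle is not a complete invariant.
\end{remark}

\subsection{Other surfaces}

\begin{proof}[Proof of Corollary \ref{cor:surface}]
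The cover of $\Sigma$ corresponding to $\pi_1M$ is a cylinder containing $M$ as a concentric subcylinder. Lift a Legendrian isotopy to this cover, starting at $\beta^\circ$. Since $\Sigma$ is orientable and not a torus, $\pi_1M$ is malnormal in $\pi_1\Sigma$. So the only closed lift of each component of $\beta'^\circ$ is the one over $M$, and the lifted isotopy ends at $\beta'^\circ$. Now apply the equivalence of (2) and (6) in Theorem \ref{thm:main}. The converse follows from (6)$\Rightarrow$(1).
\end{proof}

\end{document}
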